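\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\HH{{\mathcal H}}
\newcommand\Ca{{\mathcal C}}
\newcommand\FF{{\mathcal F}}
\newcommand\GG{{\mathcal G}}
\newcommand\Ss{{\mathcal S}}
\newcommand\ov{\overline}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bernstein inequalities]{A characterization of the weighted Bernstein inequalities for the $n$-th derivative in de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be any function in the unit ball of $H^\infty(\CC_+)$ and let $n\geq 1$. We determine all measures $\mu$ on the closed upper half-plane for which $f\mapsto f^{(n)}$ maps the de Branges--Rovnyak space $\HH(b)$ boundedly into $L^2(\mu)$, and we find the norm up to factors depending only on $n$. The existence of radial limits $\mu$-almost everywhere is part of the result. The characterization is new already for model spaces and $n=1$. It rests on an integral representation of $\HH(b)$ whose kernels do not depend on $b$. As an application, we show that the weak type endpoint inequality of Baranov, Fricain and Mashreghi is of strong type.
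\end{abstract}

\maketitle

\section{Introduction}

We work in the upper half-plane $\CC_+$ and regard its Hardy space $H^2$ as a closed subspace of $L^2(\RR)$. Write $P_+$ for the orthogonal projection onto $H^2$, $P_-=Id-P_+$, and $T_\varphi h=P_+(\varphi h)$. Each $b$ in the closed unit ball of $H^\infty(\CC_+)$ gives rise to a de Branges--Rovnyak space $\HH(b)$. It is the range of the operator
\[
D=(Id-T_bT_{\ov b})^{1/2}
\]
on $H^2$, with the norm $\|f\|_b=\inf\{\|h\|_2:Dh=f\}$; see \cite{Sar}. For inner $b$ one obtains the model space $K_b=H^2\ominus bH^2$.

Functions in these spaces can be much smoother at the boundary than a general element of $H^2$. The real points at which $f^{(n)}$ has a radial limit for every $f$ in the space were found by P.~Ahern and D.~Clark \cite{AC} for $K_b$, and by E.~Fricain and J.~Mashreghi \cite{FM1} for $\HH(b)$. Wider approach regions are treated by S.~Luo and B.~Malman \cite{LM}. In \cite{FM2}, Fricain and Mashreghi proved an integral formula for $f^{(n)}$ at such points. The main use of formulas of this kind has been to prove Bernstein type inequalities
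\begin{equation}\label{eq:bern}
\int|f^{(n)}|^2\,d\mu\leq M^2\|f\|_b^2,\qquad (f\in\HH(b)).
\end{equation}
Here and below, a measure is a positive Borel measure on $\CC_+\cup\RR$ which is finite on compact sets. We call $\mu$ a \emph{Bernstein measure of order $n$} for $\HH(b)$ if, for each $f\in\HH(b)$, the finite limit $f^{(n)}(x)=\lim_{y\to0^+}f^{(n)}(x+iy)$ exists at $\mu$-almost every real $x$, and \eqref{eq:bern} holds.

Which measures are Bernstein measures? The theorems of \cite{AC,FM1} give the answer for a point mass. K.~Dyakonov \cite{Dya} gave it for Lebesgue measure, inner $b$ and $n=1$; the condition is $b'\in L^\infty(\RR)$. For $b=0$, see D.~Luecking \cite{Lue}. Large classes of Bernstein measures were found by A.~Baranov \cite{Bar} for $K_b$, and by Baranov, Fricain and Mashreghi \cite{BFM} for $\HH(b)$, but these are only sufficient conditions. For $n=0$ and inner $b$ the question is the embedding problem of W.~Cohn \cite{Cohn}. F.~Nazarov and A.~Volberg \cite{NV} turned it, by means of a Clark measure, into a two weight problem for the Cauchy transform, which was solved by M.~Lacey, E.~Sawyer, C.-Y.~Shen, I.~Uriarte-Tuero and B.~Wick \cite{LSSUW}. For $n\geq1$, differentiation of the Clark representation produces a sum of $n+1$ singular integrals of different orders. Their coefficients involve $b,b',\dots,b^{(n)}$, and they may cancel each other. The kernels of \cite{FM2} present the same difficulty.

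In this paper we answer the question for all $b$, all $n\geq1$ and all $\mu$. The first step is a new integral representation. Let $\rho=1-|b|^2$ on $\RR$, let $\Omega=\{\zeta\in\CC_+:|b(\zeta)|<1/2\}$, and put
\begin{equation}\label{eq:nu}
d\lambda=\mathbf 1_\Omega(\zeta)\im\zeta\,dA(\zeta),\qquad d\nu=|b'|^2\,d\lambda+\rho(t)\,dt,
\end{equation}
where $dA$ is area measure. We show that every $f\in\HH(b)$ has the form
\begin{equation}\label{eq:rep}
f(z)=\int\frac{G(\zeta)\,d\nu(\zeta)}{z-\ov\zeta}+\int\frac{G_1(\zeta)\,d\lambda(\zeta)}{(z-\ov\zeta)^2},\qquad (z\in\CC_+),
\end{equation}
with $G\in L^2(\nu)$ and $G_1\in L^2(\lambda)$, and conversely that \emph{every} $G\in L^2(\nu)$ occurs for some $f\in\HH(b)$. After one or more differentiations, the second integral is controlled by an elementary necessary condition.

This leads to the main result, Theorem~\ref{thm:main}. For an interval $I=[a,a+|I|)$ with centre $x_I$, let $Q_I=I\times[0,|I|)$ and $z_I=x_I+i|I|$. Then $\mu$ is a Bernstein measure of order $n\geq1$ if and only if there is a constant $M$ such that, for all $I$,
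\begin{gather}
\mu(Q_I)\int\frac{d\nu(\zeta)}{|\zeta-\ov{z_I}|^{2n+2}}+\nu(Q_I)\int\frac{d\mu(z)}{|z-\ov{z_I}|^{2n+2}}\leq M^2,\label{eq:A}\\
\int_{Q_I}\Big|\int_{Q_I}\frac{d\nu(\zeta)}{(z-\ov\zeta)^{n+1}}\Big|^2d\mu(z)\leq M^2\nu(Q_I),\label{eq:T1}\\
\int_{Q_I}\Big|\int_{Q_I}\frac{d\mu(z)}{(z-\ov\zeta)^{n+1}}\Big|^2d\nu(\zeta)\leq M^2\mu(Q_I).\label{eq:T2}
\end{gather}
Condition \eqref{eq:A} is a uniform condition of Ahern--Clark type. It does not control the norm by itself. If $\mu$ lives on $\RR$ and $n$ is odd, as in the classical case $n=1$, then the kernel may be replaced by its modulus. We also obtain the strong type form of the endpoint estimate in \cite[Theorem 4.1]{BFM}.

As a tool we need a two weight theorem for the kernel $(z-\ov\zeta)^{-n-1}$. The theorems of \cite{LSSU,Lac,Hyt,LSSUW,LSSW} concern less singular kernels and require one measure to live on a line or a curve, while \cite{APR} treats the modulus of the Bergman kernel. We therefore include a proof, which follows the scheme developed for the Hilbert transform.

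Section 2 fixes notation and collects some elementary facts. Section 3 proves \eqref{eq:rep} and estimates its second term. The two weight theorem occupies Section 4, and the existence of radial limits is treated in Section 5. In Section 6 we combine these results and draw the consequences.

\section{Preliminaries}

We write $A\lesssim B$ if $A\leq CB$, where, unless otherwise stated, $C$ depends only on the order of the derivative or of the kernel involved. The letter $y$ stands for the imaginary part of the variable. For a measure $\tau$, the norm of $L^2(\tau)$ is $\|\cdot\|_\tau$, and
\[
\tau_I=\tau(Q_I),\qquad \Ca^s_\tau G(z)=\int\frac{G(\zeta)\,d\tau(\zeta)}{(z-\ov\zeta)^s}.
\]
We say that $\Ca^s_\tau$ is \emph{bounded} from $L^2(\tau)$ to $L^2(\mu)$ if, for all bounded $G$ with compact support, the integral converges absolutely $\mu$-a.e.\ and $\|\Ca^s_\tau G\|_\mu\leq M\|G\|_\tau$. The indicator of $Q_I$ is $\chi_I$, the top half of $Q_I$ is $W_I$, and $aI$ is the interval with centre $x_I$ and length $a|I|$. In a dyadic grid, $I^{(m)}$ is the $m$-th ancestor of $I$.

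For $h\in H^2$ we have
\begin{equation}\label{eq:D}
\|Dh\|_2^2=\|h\|_2^2-\|T_{\ov b}h\|_2^2=\int_\RR|h|^2\rho\,dt+\|P_-(\ov bh)\|_2^2.
\end{equation}
By the Riesz representation theorem, $f\in H^2$ belongs to $\HH(b)$, with $\|f\|_b\leq M$, if and only if
\begin{equation}\label{eq:dual}
|\langle f,h\rangle_2|\leq M\|Dh\|_2,\qquad (h\in H^2).
\end{equation}
For $w\in\CC_+$, the functions
\begin{equation}\label{eq:test}
k_w(z)=\frac{1-\ov{b(w)}b(z)}{z-\ov w},\qquad \tilde k_w(z)=\frac{b(z)-b(w)}{z-w}
\end{equation}
lie in $\HH(b)$ and have norm at most $(\pi/\im w)^{1/2}$. Indeed, $k_w=D^2(\cdot-\ov w)^{-1}$ and $\langle\tilde k_w,h\rangle_2=\langle(\cdot-w)^{-1},P_-(\ov bh)\rangle_2$.

The identity $4\int|F'|^2y\,dA=\|F\|_2^2$, applied to $F$ and $bF$, gives
\begin{equation}\label{eq:LP}
\int_{\CC_+}\big(|F'|^2+|Fb'|^2\big)\,y\,dA\lesssim\|F\|_2^2,\qquad (F\in H^2).
\end{equation}
Hence $\|F\|_\nu+\|F'\|_\lambda\lesssim\|F\|_2$, and taking for $F$ a Cauchy kernel we get $\nu_I\lesssim|I|$. We will use Green's formula
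\begin{equation}\label{eq:green}
\int_\RR V\,dt=\int_{\CC_+}y\,\Delta V\,dA
\end{equation}
for $V=F_1F_2\,\phi(b)$ and $V=|F_1|^2\phi(b)$, where $F_1,F_2\in H^2$ and $\phi$ has Lipschitz gradient on the closed unit disc. To justify it, put $v(y)=\int V(x+iy)\,dx$. Then $v''=\int\Delta V\,dx$, both $v$ and $yv'$ vanish at infinity, and $y\Delta V$ is integrable by \eqref{eq:LP}. So \eqref{eq:green} follows by integrating by parts.

In any dyadic grid and for $s>0$, we have
\begin{equation}\label{eq:dyad}
|z-\ov\zeta|^{-s}\lesssim\sum_{K:\,\zeta\in Q_K}|K|^{-s}\chi_{3K}(z),
\end{equation}
as one sees from the term with $|z-\ov\zeta|<|K|\leq2|z-\ov\zeta|$. Such sums are estimated by the following lemma.

\begin{Lem}\label{lem:sum}
Let $\tau$ be a measure, let $\gamma>1$ and $a\geq1$, and let $\Psi=\sum_Kc_K\chi_{aK}$, where $K$ runs over a dyadic grid and $c_K\geq0$. With constants depending on $\gamma$ and $a$, the following hold.
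\begin{enumerate}
\item[(a)] If $c_K\tau_{aK}\leq B|K|^\gamma$ for all $K$, then $\|\Psi\|_\tau^2\lesssim B\sum c_K|K|^\gamma$.
\item[(b)] If $\tau_{aK}\leq B|K|^\gamma$ whenever $c_K\neq0$, then $\|\Psi\|_\tau^2\lesssim B\sum c_K^2|K|^\gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\|\Psi\|_\tau^2\leq2\sum_{m\geq0}\sum_K\sum_Lc_Kc_L\tau_{aL}$, where $L$ runs over the $O(2^m)$ intervals of length $2^{-m}|K|$ such that $aL$ meets $aK$. This gives (a). For fixed $m$, each $L$ comes from $O(1)$ intervals $K$, so (b) follows from
\[
2c_Kc_L|L|^\gamma\leq2^{-m(\gamma+1)/2}c_K^2|K|^\gamma+2^{-m(\gamma-1)/2}c_L^2|L|^\gamma.\qedhere
\]
\end{proof}

We also use two classical inequalities. The dyadic Carleson embedding theorem says that if $c_K\geq0$ and $\sum_{K\subset I}c_K\leq B\tau_I$ for all dyadic $I$, then $\sum c_K|\langle h\rangle_K|^2\leq4B\|h\|_\tau^2$, where $\langle h\rangle_K$ is the $\tau$-mean of $h$ on $Q_K$. Hardy's inequality, in the form of Muckenhoupt \cite{Muc}, says that for measures $\alpha,\beta$ on $[0,\infty)$,
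\begin{equation}\label{eq:hardy}
\iint_{r\leq t,\ t>0}\frac{|g(r)f(t)|}{t^s}\,d\alpha(r)\,d\beta(t)\lesssim\sup_{r>0}\Big(\alpha([0,r])\int_{[r,\infty)}\frac{d\beta(t)}{t^{2s}}\Big)^{1/2}\|f\|_\beta\|g\|_\alpha.
\end{equation}

\section{Integral representations}

Sublevel sets of $|b|$ have been used in embedding problems since \cite{Cohn,VT}. We begin with a two-sided estimate in which $b$ enters only through $\nu$ and $\lambda$. The modification of $\ov b$ in the first half of the proof is in the spirit of pseudoanalytic extension \cite{Dyn}.

\begin{Prop}\label{prop:key}
Let $b$ be in the unit ball of $H^\infty(\CC_+)$. For every $h\in H^2$,
\[
\|Dh\|_2\lesssim\|h\|_\nu+\|h'\|_\lambda\qquad\text{and}\qquad\|h\|_\nu\lesssim\|Dh\|_2+\|h'\|_\lambda,
\]
with absolute constants.
\end{Prop}

\begin{proof}
Write $P_-(\ov bh)=\ov g$ with $g\in H^2$, so that $\|g\|_2^2=\int_\RR\ov bhg\,dt$. Fix a smooth function $\phi$ on $\CC$ with $\phi(w)=1/w$ for $|w|\geq1/2$. Since $|\ov b-\phi(b)|\lesssim\rho$ on $\RR$, the function $V=hg\,\phi(b)$ satisfies
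\[
\|g\|_2^2\lesssim\Big|\int_\RR V\,dt\Big|+\|h\|_\nu\|g\|_2.
\]
The Laplacian
\[
\Delta V=4(hg)'\,(\ov\partial\phi)(b)\,\ov{b'}+hg\,(\Delta\phi)(b)\,|b'|^2
\]
vanishes outside $\Omega$. By \eqref{eq:green} and \eqref{eq:LP},
\[
\Big|\int_\RR V\,dt\Big|\lesssim\int(|h'|+|hb'|)(|g'|+|gb'|)\,d\lambda\lesssim(\|h'\|_\lambda+\|h\|_\nu)\|g\|_2.
\]
In view of \eqref{eq:D}, this proves the first inequality.

For the second one, put $h_1=T_{\ov b}h$, $H=bh_1$ and
\[
V=|h_1|^2\big(\tfrac14-|b|^2\big)_+^2.
\]
On $\Omega$ we have $V=\frac1{16}|h_1|^2-\frac12|H|^2+|bH|^2$, and hence $\Delta V\geq4|(bH)'|^2-2|H'|^2$. Outside $\Omega$, $\Delta V=0$ almost everywhere. On $\RR$ we have $V\leq\rho|h_1|^2$ and $h_1=\ov bh-\ov g$, so that $\int_\RR V\,dt\leq2\|Dh\|_2^2$. Therefore \eqref{eq:green} gives
\[
4\|(bH)'\|_\lambda^2\leq2\|H'\|_\lambda^2+2\|Dh\|_2^2.
\]
As $b'H=(bH)'-bH'$, we obtain $\|b'H\|_\lambda\lesssim\|H'\|_\lambda+\|Dh\|_2$. Finally, $h-H=D^2h$ has norm at most $\|Dh\|_2$ in $H^2$. By \eqref{eq:LP}, we may thus replace $H$ by $h$ in the last inequality. The part of $\nu$ on $\RR$ is controlled by \eqref{eq:D}.
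\end{proof}

\begin{Thm}\label{thm:rep}
Let $b$ be in the unit ball of $H^\infty(\CC_+)$.
\begin{enumerate}
\item[(a)] For each $f\in\HH(b)$ there are $G$ and $G_1$ such that \eqref{eq:rep} holds and $\|G\|_\nu+\|G_1\|_\lambda\lesssim\|f\|_b$.
\item[(b)] For each $G\in L^2(\nu)$ there are $f\in\HH(b)$ and $G_1$ such that \eqref{eq:rep} holds and $\|f\|_b+\|G_1\|_\lambda\lesssim\|G\|_\nu$.
\end{enumerate}
In both cases we have, on $\CC_+$,
\begin{equation}\label{eq:repn}
(-1)^nf^{(n)}=n!\,\Ca_\nu^{n+1}G+(n+1)!\,\Ca_\lambda^{n+2}G_1.
\end{equation}
\end{Thm}

\begin{proof}
Let $f\in\HH(b)$. By \eqref{eq:dual} and Proposition~\ref{prop:key}, $\langle h,f\rangle_2$ is a bounded linear functional of the pair $(h,h')\in L^2(\nu)\oplus L^2(\lambda)$. Hence there are $G$ and $G_1$, with the required bounds, such that
\begin{equation}\label{eq:pair}
\langle f,h\rangle_2=\int G\ov h\,d\nu+\int G_1\ov{h'}\,d\lambda,\qquad (h\in H^2).
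\end{equation}
Conversely, let $G\in L^2(\nu)$. Then $\int h\ov G\,d\nu$ is a bounded functional of $(Dh,h')\in H^2\oplus L^2(\lambda)$. If it is represented by $(u,-G_1)$, then \eqref{eq:pair} holds with $f=Du$. Taking $h=(\cdot-\ov z)^{-1}$ in \eqref{eq:pair}, we get \eqref{eq:rep} with $-2\pi if$ in place of $f$. It remains to renormalize and to differentiate.
\end{proof}

The last term of \eqref{eq:repn} is governed by the condition
\begin{equation}\label{eq:S}
\im w\int\frac{d\mu(z)}{|z-\ov w|^{2n+2}}\leq M^2,\qquad (w\in\Omega).
\end{equation}
The assumption $n\geq1$ is essential in the next lemma.

\begin{Lem}\label{lem:error}
Let $n\geq1$ and assume \eqref{eq:S}. For $G_1\in L^2(\lambda)$, the function
\[
\mathcal RG_1(z)=\int\frac{|G_1(\zeta)|\,d\lambda(\zeta)}{|z-\ov\zeta|^{n+2}}
\]
satisfies $\|\mathcal RG_1\|_\mu\lesssim M\|G_1\|_\lambda$. Moreover, $\Ca_\lambda^{n+2}G_1$ has a finite radial limit, of modulus at most $\mathcal RG_1$, at $\mu$-almost every real point.
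\end{Lem}

\begin{proof}
For dyadic $L$, let $\gamma_L=\|G_1\mathbf 1_{W_L}\|_\lambda$. Since $\lambda(W_L)\leq|L|^3$, \eqref{eq:dyad} gives
\[
\mathcal RG_1\lesssim\sum_{j\geq0}\sum_Kc_{K,j}\chi_{3K},\qquad c_{K,j}=2^{-3j/2}|K|^{-n-1/2}\sum_{L:\,L^{(j)}=K}\gamma_L.
\]
By Cauchy--Schwarz, $\sum_Kc_{K,j}^2|K|^{2n+1}\leq4^{-j}\|G_1\|_\lambda^2$. If $c_{K,j}\neq0$, then $Q_K$ contains a point $w\in\Omega$ with $\im w\geq2^{-j-1}|K|$, and so $\mu_{3K}\lesssim2^jM^2|K|^{2n+1}$ by \eqref{eq:S}. By Lemma~\ref{lem:sum}(b), the $j$-th sum has norm $\lesssim2^{-j/2}M\|G_1\|_\lambda$. The last assertion follows by dominated convergence, because $|x+iy-\ov\zeta|\geq|x-\ov\zeta|$.
\end{proof}

\begin{Lem}\label{lem:S}
Suppose that $\mu$ is a Bernstein measure of order $n$ with constant $M$, or that \eqref{eq:A} holds. Then \eqref{eq:S} holds with $CM$ in place of $M$.
\end{Lem}

\begin{proof}
Fix $w\in\Omega$ and put $\eta=\im w$. Assume first that $\mu$ is a Bernstein measure. There is $c_n>0$ such that
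\begin{equation}\label{eq:poly}
\sum_{j=1}^{2n+1}\big(|P(ij)-\beta_j|^2+|1-\ov{\beta_j}P(-ij)|^2\big)\geq c_n
\end{equation}
whenever $P$ is a polynomial of degree at most $n$, $|\beta_j|\leq1$ and $|\beta_1|\leq1/2$. Otherwise, by compactness, the sum would vanish for some such data. Then $P(\xi)\ov{P(\ov\xi)}=1$ at $2n+1$ points, hence everywhere. So $P$ is a unimodular constant, which contradicts $P(i)=\beta_1$.

Let $w_j=\re w+ij\eta$, and let $P_z$ be the Taylor polynomial of degree $n$ of $b$ at $z\in\CC_+$. By Leibniz' rule, the functions \eqref{eq:test} satisfy
\begin{align*}
(z-w_j)^{n+1}\tilde k_{w_j}^{(n)}(z)&=(-1)^nn!\,\big(P_z(w_j)-b(w_j)\big),\\
(z-\ov{w_j})^{n+1}k_{w_j}^{(n)}(z)&=(-1)^nn!\,\big(1-\ov{b(w_j)}P_z(\ov{w_j})\big).
\end{align*}
Since $|z-w_j|\leq|z-\ov{w_j}|\lesssim|z-\ov w|$, inequality \eqref{eq:poly} for $P(\xi)=P_z(\re w+\eta\xi)$ yields
\[
|z-\ov w|^{-2n-2}\lesssim\sum_j\big(|k_{w_j}^{(n)}(z)|^2+|\tilde k_{w_j}^{(n)}(z)|^2\big).
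\]
This passes to radial limits, and integration against $\mu$ gives \eqref{eq:S}.

Now assume \eqref{eq:A}. It suffices to find an interval $I$ with centre $\re w$ and length $C\eta$, for an absolute constant $C$, such that $\nu_I\gtrsim\eta$. Let $\phi(\xi)=\log(1/|\xi|)$ for $|\xi|\geq1/2$, and $\phi(\xi)=\log2+\frac12-2|\xi|^2$ otherwise. The function $\phi(b)$ is bounded and superharmonic, with Laplacian $-8|b'|^2\mathbf 1_\Omega$ and boundary values $\lesssim\rho$. Its Riesz decomposition gives
\[
\log2\leq\phi(b(w))\lesssim\int_\RR\frac{\eta\,\rho(t)\,dt}{|t-w|^2}+\int_\Omega\log\Big|\frac{\zeta-\ov w}{\zeta-w}\Big|\,|b'(\zeta)|^2\,dA(\zeta).
\]
As $y|b'|\leq1$, the contribution of the disc $|\zeta-w|<\delta|\zeta-\ov w|$ tends to $0$ with $\delta$, uniformly in $b$ and $w$. Outside this disc, the logarithm is at most $2\delta^{-2}\eta y/|\zeta-\ov w|^2$. Thus $\eta\int|\zeta-\ov w|^{-2}d\nu\gtrsim1$. Since $\nu_J\lesssim|J|$ for all $J$, the complement of $Q_I$ contributes $O(1/C)$ to this expression. So $\nu_I\gtrsim\eta$ for large $C$.
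\end{proof}

\section{A two weight inequality}

In this section and the next, $s\geq2$ is an integer, $\sigma$ and $\mu$ are measures with no common point mass on $\RR$, and $T=\Ca^s_\sigma$. Its formal adjoint is $\pm\Ca^s_\mu$. We consider the conditions
\begin{gather}
\mu_I\int\frac{d\sigma(\zeta)}{|\zeta-\ov{z_I}|^{2s}}+\sigma_I\int\frac{d\mu(z)}{|z-\ov{z_I}|^{2s}}\leq M^2,\label{eq:A2}\\
\int_{Q_I}|\Ca^s_\sigma\chi_I|^2\,d\mu\leq M^2\sigma_I,\qquad\int_{Q_I}|\Ca^s_\mu\chi_I|^2\,d\sigma\leq M^2\mu_I,\label{eq:TT}
\end{gather}
for all intervals $I$. Note that \eqref{eq:A2} implies
\begin{equation}\label{eq:A0}
\sigma_I\mu_I\lesssim M^2|I|^{2s}.
\end{equation}

\begin{Prop}\label{prop:tw}
The operator $T$ is bounded from $L^2(\sigma)$ to $L^2(\mu)$ if and only if \eqref{eq:A2} and \eqref{eq:TT} hold. Its norm is comparable to the best constant $M$.
\end{Prop}

The proof uses the random grids and stopping intervals of Nazarov, Treil and Volberg \cite{NTV2}, the notion of energy from \cite{LSU,LSSUW}, and Hardy's inequality for adjacent intervals, as in \cite{Hyt}. The terms $Y$ and $Z$ in Lemma~\ref{lem:tree} correspond to the stopping form of \cite{Lac} and the functional energy of \cite{LSSU}.

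We need four lemmas. Call two bounded functions $f,g$ with compact supports \emph{separated} if $|z-\ov\zeta|$ is bounded below for $\zeta\in\operatorname{supp}f$ and $z\in\operatorname{supp}g$.

\begin{Lem}\label{lem:A2}
\begin{enumerate}
\item[(a)] If $|\langle Tf,g\rangle_\mu|\leq M\|f\|_\sigma\|g\|_\mu$ for all separated $f,g$, then \eqref{eq:A2} holds with $CM$ in place of $M$.
\item[(b)] Under \eqref{eq:A2}, $|z-\ov\zeta|^{-s}$ is locally integrable with respect to $\mu\times\sigma$.
\item[(c)] Under \eqref{eq:A2}, we have
\[
\iint_{\mathcal E}\frac{|f(\zeta)g(z)|}{|z-\ov\zeta|^s}\,d\sigma(\zeta)\,d\mu(z)\lesssim M\|f\|_\sigma\|g\|_\mu
\]
if $\mathcal E$ is one of the sets $Q_I\times Q_I^c$, $Q_I^c\times Q_I$ or $\{r\leq|z-\ov\zeta|<2r\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $f$ be the conjugate of $(z_I-\ov\zeta)^{-s}$, restricted to a compact part of $\{|\zeta-\ov{z_I}|\geq C|I|\}$. For large $C$ we have $\re Tf\geq\frac12\|f\|_\sigma^2$ on $Q_I$, so $g=\chi_I$ gives $\mu_I\|f\|_\sigma^2\leq4M^2$. By symmetry, it remains to prove \eqref{eq:A0}.

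For $r\lesssim|I|$, the part of $Q_I\times Q_I$ where $r\leq|z-\ov\zeta|<2r$ is covered by $O(|I|/r)$ products of two squares, so small that the kernel has almost constant argument and modulus on each product. Testing on indicators shows that each product has $\mu\times\sigma$-measure $\lesssim M^2r^{2s}$. We sum over dyadic $r$. The set $\{z=\ov\zeta\}$ is null, since there is no common real point mass.

(b) By \eqref{eq:dyad} and \eqref{eq:A0}, the integral over a bounded set is $\lesssim M^2\sum|K|^s$, where $K$ runs over the dyadic intervals in a bounded set. This is finite because $s>1$.

(c) Let one of the points $z,\zeta$ lie in $Q_I$ and the other outside. Then $|z-\ov\zeta|\gtrsim|z-e|+|\zeta-e|$ for one of the two endpoints $e$ of $I$. Split according to which of the two distances is larger, and apply \eqref{eq:hardy}; the supremum there is $\lesssim M$ by \eqref{eq:A2}. For the third set, the integral is at most $\sum_Kr^{-s}\int_{Q_K}|f|\,d\sigma\int_{Q_{3K}}|g|\,d\mu$, where the intervals $K$ have length $2r$ and tile $\RR$. Now use \eqref{eq:A0} and Cauchy--Schwarz.
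\end{proof}

Parts (a) and (b), with Fubini's theorem, prove the necessity in Proposition~\ref{prop:tw}. For the rest of the section we assume \eqref{eq:A2} and \eqref{eq:TT}. Multiplying $\mu$ by a constant, we take $M=1$.

Fix a dyadic grid, and let $J_\pm$ be the right and left halves of $J$. With means taken with respect to $\mu$ (and equal to $0$ on null boxes), put
\[
\Delta_Jg=g\mathbf 1_{W_J}+\langle g\rangle_{J_+}\chi_{J_+}+\langle g\rangle_{J_-}\chi_{J_-}-\langle g\rangle_J\chi_J.
\]
These are mutually orthogonal projections in $L^2(\mu)$ which annihilate constants. Let $P_I=\sum_{J\subset I}\Delta_J$, and define
\[
w_J=\sup\{\|\Delta_Jh\|_\mu^2:h\text{ is $1$-Lipschitz on }Q_J\},\qquad e(J)=\inf_{c\in\RR}\int_{Q_J}|z-c|^2\,d\mu.
\]

\begin{Lem}\label{lem:w}
For every dyadic $I$, $\sum_{J\subset I}w_J\lesssim e(I)\lesssim|I|^2\mu_I$.
\end{Lem}

\begin{proof}
Write $z=x+iy$, and let $V_J=\{z\in Q_J:|x-x_J|\leq y\}$, which contains $W_J$. Put $\kappa=\mu_{J_+}\mu_{J_-}/(\mu_{J_+}+\mu_{J_-})$, with $0/0=0$. If $h$ is $1$-Lipschitz, then comparison with its mean on $Q_{J_+}\cup Q_{J_-}$ gives
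\[
\|\Delta_Jh\|_\mu^2\leq2|J|^2\mu(W_J)+\kappa|\langle h\rangle_{J_+}-\langle h\rangle_{J_-}|^2.
\]
We have $|h(z)-h(x_J)|\leq2|x-x_J|+y\mathbf 1_{V_J}$. The means of $|x-x_J|$ on $Q_{J_\pm}$ add up to $\langle x\rangle_{J_+}-\langle x\rangle_{J_-}$ when $\kappa\ne0$, and $\kappa(\langle x\rangle_{J_+}-\langle x\rangle_{J_-})^2\leq\|\Delta_Jx\|_\mu^2$. Hence
\[
w_J\lesssim\|\Delta_Jx\|_\mu^2+\int_{V_J}y^2\,d\mu.
\]
The centres of the dyadic intervals longer than $y$ are $y/2$-separated, so a point of $\CC_+$ lies in at most five sets $V_J$. The lemma follows from Bessel's inequality.
\end{proof}

Fix a small $\varepsilon>0$, depending only on $s$, and let $\Lambda=10/\varepsilon$. We write $J\Subset K$ if $\Lambda J\subset K$, and we put $E(K)=\sum_{J\Subset K}w_J$.

\begin{Lem}\label{lem:energy}
If $F$ is dyadic and $K$ runs over pairwise disjoint dyadic subintervals of $F$, then
\[
\sum_KE(K)\Big(\int_{Q_F\setminus Q_K}\frac{d\sigma(\zeta)}{|\zeta-\ov{z_K}|^{s+1}}\Big)^2\lesssim\sigma_F.
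\]
\end{Lem}

\begin{proof}
For each $K$, let $J$ run over the maximal dyadic intervals with $J\Subset K$. All these $J$ are disjoint, and $|\zeta-x_J|\lesssim|\zeta-\ov{z_K}|$. Split $Q_F\setminus Q_K$ into the part $\Gamma_J$ where $\im\zeta>\varepsilon|\zeta-x_J|$ and the remainder $\Theta_J$. Let $\gamma_J$ and $t_J$ be the $\sigma$-integrals of $|\zeta-x_J|^{-s-1}$ over these two sets. By Lemma~\ref{lem:w}, it suffices to show that $\sum_Je(J)(\gamma_J^2+t_J^2)\lesssim\sigma_F$.

For $z\in Q_J$ and $\zeta\notin Q_K$ we have $|z-x_J|\leq\varepsilon|\zeta-x_J|$. If in addition $\zeta\in\Gamma_J\cap W_L$, then $z\in Q_{\Lambda L}$. Therefore, for $z\in Q_J$,
\[
|J|\gamma_J\lesssim\int_{\Gamma_J}\frac{d\sigma(\zeta)}{|z-\ov\zeta|^s}\lesssim N(z):=\sum_{L\subset F}\frac{\sigma(W_L)}{|L|^s}\chi_{\Lambda L}(z).
\]
By \eqref{eq:A0} and Lemma~\ref{lem:sum}(a) with $\gamma=s$, we have $\|N\|_\mu^2\lesssim\sigma_F$. This settles the terms with $\gamma_J$. It also shows that $g_J=T\mathbf 1_{\Theta_J}=T\chi_F-T\chi_K-T\mathbf 1_{\Gamma_J}$ satisfies $\sum_J\int_{Q_J}|g_J|^2d\mu\lesssim\sigma_F$, thanks to \eqref{eq:TT}. It remains to check that
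\begin{equation}\label{eq:mono}
e(J)t_J^2\lesssim\int_{Q_J}|g_J|^2\,d\mu.
\end{equation}

We choose $\varepsilon$ so that, for $z\in Q_J$ and $\zeta\in\Theta_J$, the argument of $z-\ov\zeta$ is within $1/(s+1)$ of $0$ or $\pi$. If $s$ is even, then $\re g_J\gtrsim|J|t_J$ on $Q_J$, and \eqref{eq:mono} follows. If $s$ is odd, then on $Q_J$ we have
\[
-\re g_J'\gtrsim t_J\qquad\text{and}\qquad-\im g_J\gtrsim y\,t_J.
\]
The first estimate gives $|g_J(z)-g_J(z^*)|\gtrsim t_J|z-z^*|$ on the convex set $Q_J$. Squaring and integrating in $z$ and $z^*$, we control $t_J^2\int_{Q_J}|x-\langle x\rangle_J|^2d\mu$. The second estimate controls $t_J^2\int_{Q_J}y^2d\mu$. Together they prove \eqref{eq:mono}.
\end{proof}

\begin{Lem}\label{lem:tree}
Let $\GG$ be a finite family of dyadic intervals $K$ with $\sigma_K>0$, all contained in some $R\in\GG$. Assume that $K\Subset I$ whenever $K,I\in\GG$ and $K\subsetneq I$. Denote by $K'$ the parent of $K$ in the tree $\GG$. For $f\in L^2(\sigma)$, let $v_K$ be the $\sigma$-mean of $f$ on $Q_K$, and let $d_K=v_K-v_{K'}$, $d_R=v_R$. Then
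\[
\Big\|\sum_{I\in\GG}d_IP_IT\chi_I\Big\|_\mu\lesssim\|f\|_\sigma.
\]
\end{Lem}

\begin{proof}
In this proof $F,G,I,K,L,S$ belong to $\GG$, the word ``child'' refers to $\GG$, and means are taken with respect to $\sigma$. Let $\delta_Kf$ be equal to $d_L$ on $Q_L$ for each child $L$ of $K$, to $f-v_K$ on the rest of $Q_K$, and to $0$ elsewhere. By orthogonality,
\begin{equation}\label{eq:orth}
\sum\|\delta_Kf\|_\sigma^2\leq\|f\|_\sigma^2,\qquad\sum|d_K|^2\sigma_K\leq\|f\|_\sigma^2.
\end{equation}

\emph{Step 1: a reduction.} Let $\Pi_K$ and $\omega_K$ be the sums of $\Delta_J$ and of $w_J$, respectively, over those dyadic $J$ for which $K$ is the smallest element of $\GG$ with $J\Subset K$. Then $E(I)=\sum_{K\subset I}\omega_K$. The projections $\Pi_K$ are mutually orthogonal. So are the projections $P_I^0=P_I-\sum_{K\subset I}\Pi_K$, because $J\subset K\subsetneq I$ implies $J\Subset I$. The sum in the lemma equals
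\[
\sum_Id_IP_I^0T\chi_I+\sum_Kd_K\Pi_KT\chi_K+\sum_{K\neq R}\Pi_KT\varphi_K,\qquad\varphi_K=\sum_{I\supset K'}d_I\chi_I.
\]
The first two sums are controlled by \eqref{eq:TT} and \eqref{eq:orth}. We must show that $\sum\|\Pi_KT\varphi_K\|_\mu^2\lesssim\|f\|_\sigma^2$.

If $L$ has a grandparent $L''$, put
\[
a_L=\int_{Q_{L''}\setminus Q_{L'}}\frac{d\sigma(\zeta)}{|\zeta-\ov{z_L}|^{s+1}},\qquad\text{and let}\qquad p_F(K)=\sum_{L\supset K,\ L''\subset F}a_L.
\]
Since $L\Subset L'$, the function $T(\chi_{L''}-\chi_{L'})$ has Lipschitz constant $\lesssim a_L$ on $Q_L$. Hence
\begin{equation}\label{eq:lip}
\|\Pi_KT(\chi_{L''}-\chi_{L'})\|_\mu\lesssim a_L\,\omega_K^{1/2},\qquad(K\subset L).
\end{equation}
Also $|\zeta-\ov{z_K}|\lesssim|\zeta-\ov{z_L}|$ for $K\subset L$. So, for pairwise disjoint $K\subset F$, Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:en}
\sum_KE(K)p_F(K)^2\leq C_0\sigma_F.
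\end{equation}

\emph{Step 2: stopping intervals.} Put $\alpha_F=\langle|f|\rangle_F$. The \emph{successors} of $F$ are the maximal $G\subset F$ such that
\[
\alpha_G>4\alpha_F\qquad\text{or}\qquad E(G)p_F(G)^2>4C_0\sigma_G.
\]
By \eqref{eq:en}, they satisfy $\sum\sigma_G\leq\sigma_F/2$. Let $\FF$ consist of $R$, its successors, their successors, and so on. By the Carleson embedding theorem,
\begin{equation}\label{eq:sparse}
\sum_{F\in\FF}\langle|h|\rangle_F^2\,\sigma_F\lesssim\|h\|_\sigma^2,\qquad(h\in L^2(\sigma)).
\end{equation}
Let $\pi(K)$ be the smallest element of $\FF$ containing $K$, and let $F=\pi(K')$. The function $\varphi_K$ equals $v_{K'}$ on $Q_{K'}$, and $v_{L''}$ on $Q_{L''}\setminus Q_{L'}$ for $L\supset K$. Subtracting $v_{K'}\chi_F$ and using \eqref{eq:lip}, we get
\[
\|\Pi_KT\varphi_K\|_\mu\lesssim\alpha_F\|\Pi_KT\chi_F\|_\mu+\omega_K^{1/2}\big(Y(K)+Z(K)\big),
\]
where
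\[
Y(K)=\sum_{L\supset K,\ L''\subset F}a_L|v_{L''}-v_{K'}|,\qquad Z(K)=\sum_{L\supset K,\ L'\supset F}a_L|v_{L''}|.
\]
The squares of the first terms add up to $\lesssim\|f\|_\sigma^2$, by \eqref{eq:TT} and \eqref{eq:sparse}.

\emph{Step 3: the term $Y$.} Fix $F\in\FF$, write $p=p_F$, and consider the $K$ with $\pi(K')=F$. If $K$ is a successor of $F$, then $Y(K)\leq8\alpha_Fp(K)$. By \eqref{eq:en}, such $K$ contribute $\lesssim\alpha_F^2\sigma_F$ to $\sum\omega_KY(K)^2$.

The other $K$ satisfy $\pi(K)=F$. For the rest of this step, $I,K,L$ range only over intervals with this property. Thus $E(K)p(K)^2\lesssim\sigma_K$, and $p$ increases as one goes down the tree. Let $\mathcal A_j=\{K:2^j\leq p(K)<2^{j+1}\}$. Summing over maximal elements, we see that $(\omega_K)_{K\in\mathcal A_j}$ satisfies the Carleson condition with constant $\lesssim4^{-j}$. For $K\in\mathcal A_j$ with $K\subset L$, the number $v_K-v_L$ is the mean on $Q_K$ of the sum of the $\delta_If$ with $I\subset L$ and $p(I)<2^{j+1}$. Hence
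\[
\sum_{K\in\mathcal A_j,\ K\subset L}\omega_K|v_K-v_L|^2\lesssim4^{-j}\sum_{I\subset L,\ p(I)<2^{j+1}}\|\delta_If\|_\sigma^2.
\]
Multiply this estimate and the Carleson condition by $2^j$, and sum over $j$. For $p(L)>0$ we obtain
\[
\sum_{K\subset L}\omega_Kp(K)|v_K-v_L|^2\lesssim\sum_{I\subset L}\frac{\|\delta_If\|_\sigma^2}{p(I)},\qquad\sum_{K\subset L}\omega_Kp(K)\lesssim\frac{\sigma_L}{p(L)}.
\]
By Cauchy--Schwarz,
\[
Y(K)^2\lesssim p(K)^2|d_K|^2+p(K)\sum_{L\supset K,\ L''\subset F}a_L\big(|d_L+d_{L'}|^2+|v_K-v_L|^2\big).
\]
Since $a_L\leq p(L)$ and $\sum_{L\supset I,\,L''\subset F}a_L=p(I)$, it follows that
\[
\sum_{K\neq F}\omega_KY(K)^2\lesssim\sum_{L\neq F}\big(|d_L|^2+|d_{L'}|^2\big)\sigma_L+\sum_I\|\delta_If\|_\sigma^2.
\]
Summing over $F\in\FF$ and using \eqref{eq:orth} and \eqref{eq:sparse}, we get $\sum\omega_KY(K)^2\lesssim\|f\|_\sigma^2$.

\emph{Step 4: the term $Z$.} For $F\in\FF$, let $\Ss_F$ be the set of all children of successors of $F$. Put $c_S=\alpha_Fp_F(S)$ for $S\in\Ss_F$, put $c_S=0$ if $S$ lies in no $\Ss_F$, and let $U(K)=\sum_{S\supset K}c_S$.

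We claim that $Z\leq4U$. Take a term $a_L|v_{L''}|$ of $Z(K)$ and let $F=\pi(L'')$. Then $F\neq\pi(K')$, so $K'$ lies in a successor $G$ of $F$, and $K$ lies in a child $S$ of $G$. As $L''\supsetneq G$, we have $L\supset S$. Thus $a_L$ is a term of $p_F(S)$, while $|v_{L''}|\leq4\alpha_F$. This proves the claim.

It remains to estimate the finite quantity
\[
X^2:=\sum_K\omega_KU(K)^2\leq2\sum_Sc_SU(S)E(S).
\]
If $S\in\Ss_F$ and $S^*$ is the child of $F$ containing $S$, then $U(S)=c_S+c_{S^*}+U(F)$. By \eqref{eq:en} and \eqref{eq:sparse},
\[
\sum_{F\in\FF}\sum_{S\in\Ss_F}c_{S^*}^2E(S)\leq\sum_Sc_S^2E(S)\lesssim\|f\|_\sigma^2.
\]
With $\beta_F=\sum_{S\in\Ss_F}p_F(S)E(S)$, we therefore have
\begin{equation}\label{eq:X}
X^2\lesssim\|f\|_\sigma^2+\sum_{F\in\FF}\alpha_F\beta_FU(F)\lesssim\|f\|_\sigma^2+\|f\|_\sigma\Big(\sum_{F\in\FF}\frac{\beta_F^2}{\sigma_F}U(F)^2\Big)^{1/2}.
\end{equation}

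Fix $I$, and let $\psi(\zeta)=\sum_{J\Subset I}w_J|\zeta-\ov{z_J}|^{-s-1}$. For $F\subset I$ we have $\beta_F\lesssim\int_{Q_F}\psi\,d\sigma$. By \eqref{eq:dyad}, $\psi\lesssim\sum_{m\geq1}\sum_Hc_{H,m}\chi_{3H}$, where $H$ runs over all dyadic intervals and
\[
c_{H,m}=|H|^{-s-1}\sum_{J\Subset I,\ J^{(m)}=H}w_J\lesssim4^{-m}|H|^{1-s}\mu_H.
\]
By \eqref{eq:A0}, $c_{H,m}\sigma_{3H}\lesssim4^{-m}|H|^{s+1}$. Lemma~\ref{lem:sum}(a) gives $\|\psi\|_\sigma\lesssim\sum_m2^{-m}E(I)^{1/2}$, and \eqref{eq:sparse} yields
\[
\sum_{F\in\FF,\ F\subset I}\frac{\beta_F^2}{\sigma_F}\lesssim E(I)=\sum_{K\subset I}\omega_K.
\]
The function $U$ increases down the tree. Apply the last inequality to the maximal $I$ with $U(I)^2>t$, and integrate in $t$. The last sum in \eqref{eq:X} is then seen to be $\lesssim X^2$. Hence $X\lesssim\|f\|_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tw}]
Only the sufficiency remains. Let $f$ and $g$ be bounded, with compact support. We use the random grid in which each standard dyadic interval $J$ is shifted by $\sum_{2^j<|J|}\xi_j2^j$, with independent fair bits $\xi_j$. Almost surely, every bounded set lies in a dyadic box. Put
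\[
\theta_m(J)=\frac{|J|}{|J|+\dist(J,\RR\setminus J^{(m)})},\qquad N_m(g)^2=\sum_J\theta_m(J)^2\|\Delta_Jg\|_\mu^2.
\]
Define $N_m(f)$ in the same way, using the projections $\Delta_I^\sigma$ associated with $\sigma$. The position of $J$ inside $J^{(m)}$ is uniformly distributed and independent of the shift of $J$. Hence the expectations satisfy $\mathbb EN_m(g)\lesssim2^{-m/2}\|g\|_\mu$ and $\mathbb EN_m(f)\lesssim2^{-m/2}\|f\|_\sigma$. So it suffices to prove, for almost every grid, that
\begin{equation}\label{eq:goal}
|\langle Tf,g\rangle_\mu|\lesssim\|f\|_\sigma\|g\|_\mu+\sum_{m\geq0}(m+1)\big(N_m(f)\|g\|_\mu+\|f\|_\sigma N_m(g)\big).
\end{equation}

Let $Q_{I_0}$ be a dyadic box containing both supports. Expand $f=\langle f\rangle_{I_0}\chi_{I_0}+\sum_{I\subset I_0}\Delta_I^\sigma f$, and likewise $g$. The sums over $|I|\geq2^{-k}$ converge boundedly and almost everywhere. By Lemma~\ref{lem:A2}(b), we may thus assume that both expansions are finite. The terms containing $\chi_{I_0}$ are controlled by \eqref{eq:TT}. By symmetry, it remains to estimate the sum of $\langle T\Delta^\sigma_If,\Delta_Jg\rangle_\mu$ over $|J|=|I|$ and over $|J|<|I|$.

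For a dyadic length $r$, an integer $m\geq0$ and a bounded function $u$ with compact support, we have
\begin{equation}\label{eq:off}
\sum_{|J|=2^{-m}r}|\langle T(u-u\chi_{J^{(m)}}),\Delta_Jg\rangle_\mu|\lesssim\|u\|_\sigma\Big(\sum_{|J|=2^{-m}r}\theta_m(J)^2\|\Delta_Jg\|_\mu^2\Big)^{1/2}.
\end{equation}
Indeed, $\Delta_Jg$ has mean zero, so we may subtract from the kernel its value at $z=z_J$. With $d=|z-\ov\zeta|$, the difference is $\lesssim d^{-s}\min(1,|J|/d)$. Let $L=J^{(m)}$. Where $d<r$, we have $\zeta\in Q_{3L}\setminus Q_L$ and the minimum is $\lesssim\theta_m(J)$; we apply Lemma~\ref{lem:A2}(c) for each $L$, and sum. Where $2^jr\leq d<2^{j+1}r$, the minimum is at most $2^{-j}\theta_m(J)$; we apply Lemma~\ref{lem:A2}(c) for each $j\geq0$, and sum. This proves \eqref{eq:off}.

Let $f_r=\sum_{|I|=r}\Delta^\sigma_If$. The terms with $|I|=|J|$ and $I\neq J$ are handled by \eqref{eq:off} with $m=0$ and $u=f_r$. For $I=J$, split $Q_J$ into $W_J$, $Q_{J_+}$ and $Q_{J_-}$. We use \eqref{eq:TT} on $Q_{J_+}\times Q_{J_+}$ and $Q_{J_-}\times Q_{J_-}$, and Lemma~\ref{lem:A2}(c) on the other products. This gives the bound $C\|\Delta_J^\sigma f\|_\sigma\|\Delta_Jg\|_\mu$.

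For $|J|<|I|$, let $d_L$ be the constant value of $\Delta^\sigma_{L^{(1)}}f$ on $Q_L$. By \eqref{eq:off} with $u=f_{2r}$, our sum differs from
\[
\sum_J\sum_{L\supset J}d_L\langle T\chi_L,\Delta_Jg\rangle_\mu=\Big\langle\sum_Ld_LP_LT\chi_L,\,g\Big\rangle_\mu
\]
by at most $C\|f\|_\sigma\sum_mN_m(g)$.

Let $m(I)\geq1$ be the least $m$ with $I\Subset I^{(m)}$. Then $\theta_{m(I)-1}(I)\gtrsim1$. Divide the intervals of the expansion of $f$ with $m(I)=m$ into $m+1$ classes, according to $\log_2|I|$ modulo $m+1$. For one class, let $\tilde f=\sum\Delta^\sigma_If$, so that $\|\tilde f\|_\sigma\lesssim N_{m-1}(f)$. Let $\GG$ be the family of the halves $L$ of the intervals in this class for which $\sigma_L>0$. If $K\subsetneq L$ are in $\GG$, then $K^{(m+1)}\subset L$, and so $K\Subset L$. Moreover, the $\sigma$-mean of $\tilde f$ on $Q_K$ is $\sum_{L\in\GG,\,L\supset K}d_L$. We apply Lemma~\ref{lem:tree} to $\tilde f\chi_R$ for each maximal $R\in\GG$. The boxes $Q_R$ being disjoint, we get
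\[
\Big\|\sum_{L\in\GG}d_LP_LT\chi_L\Big\|_\mu\lesssim N_{m-1}(f).
\]
Summing over the classes and over $m$ proves \eqref{eq:goal}.
\end{proof}

\section{Existence of radial limits}

For a general $G\in L^2(\sigma)$, we have no absolute convergence of the integral on $\RR$ at our disposal. Radial limits therefore need a separate argument. It starts from Cotlar's inequality at doubling radii, as in \cite{NTV1}, and uses $s>1$ to pass to the other radii.

\begin{Prop}\label{prop:radial}
Assume that $\mu\neq0$ and that $\Ca_\sigma^s$ is bounded from $L^2(\sigma)$ to $L^2(\mu)$. Let $T$ be its continuous extension, and let $G\in L^2(\sigma)$. Then $\Ca_\sigma^sG=TG$ at $\mu$-almost every point of $\CC_+$, and $\lim_{y\to0^+}\Ca^s_\sigma G(x+iy)=TG(x)$ at $\mu$-almost every real $x$.
\end{Prop}

\begin{proof}
By \eqref{eq:A2}, $G\mapsto\Ca^s_\sigma G(z)$ is a bounded functional for each $z\in\CC_+$. This gives the first assertion. For the same reason, $TG$ is given by the integral almost everywhere outside the support of $G$.

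For the second assertion, we may restrict $\mu$ to a bounded interval of $\RR$. If $G$ is bounded with compact support, it follows from Lemma~\ref{lem:A2}(b) and dominated convergence. Banach's principle \cite{Gar} says that the maximal operator of a sequence of operators continuous in measure is itself continuous in measure at $0$, provided it is finite almost everywhere for each $G$. So it is enough to prove, for each $G\in L^2(\sigma)$, that
\begin{equation}\label{eq:max}
\sup_{0<y<1}|\Ca^s_\sigma G(x+iy)|<\infty\qquad\text{for $\mu$-almost every }x.
\end{equation}

Let $B(x,r)$ be the closed disc with centre $x$ and radius $r$, and let $\tau=|G|^2\sigma+|TG|^2\mu$. By the Besicovitch maximal theorem, $\sup_r\tau(B(x,r))/\mu(B(x,r))$ is finite $\mu$-almost everywhere. Let $X\subset\operatorname{supp}\mu$ be the set where it does not exceed a fixed number. It suffices to prove \eqref{eq:max} on $X$, and constants may now depend on this number and on $\|T\|$. By \eqref{eq:A0} and Cauchy--Schwarz,
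\begin{equation}\label{eq:m}
m(x,r):=r^{-s}\int_{B(x,r)}|G|\,d\sigma\lesssim1,\qquad(x\in X,\ r>0).
\end{equation}
Let $G_{x,r}=G\mathbf 1_{B(x,r)^c}$ and $t(x,r)=\Ca^s_\sigma G_{x,r}(x)$. Summing over annuli, we deduce from \eqref{eq:m} that, for $x\in X$, $r/2\leq y\leq r$ and $|x'-x|\leq r/2$,
\[
|\Ca^s_\sigma G(x+iy)-t(x,r)|+|\Ca^s_\sigma G_{x,r}(x')-t(x,r)|\lesssim1.
\]
So we have to bound $t(x,r)$ for dyadic $r$. Call $r$ \emph{doubling} at $x$ if $\mu(B(x,r))\leq4\mu(B(x,r/2))$. In that case, averaging $TG_{x,r}=TG-T(G\mathbf 1_{B(x,r)})$ over $B(x,r/2)$ gives $|t(x,r)|\lesssim1$. In general, let $\ell(x,r)$ be the least $j\geq0$ for which $2^{-j}r$ is doubling. If it is finite, then
\[
|t(x,r)|\lesssim1+\sum_{0\leq j<\ell(x,r)}m(x,2^{-j}r),
\]
and $\ell(x,2^{-j}r)=\ell(x,r)-j$ in this sum. Thus it suffices to show that, for almost every $x\in X$, all $\ell(x,r)$ are finite and $\sup_r\ell(x,r)^2m(x,r)<\infty$.

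Let $K$ be a dyadic interval of length $r$. If $x\in K$ and $\ell(x,r)\geq j$, then the dyadic interval of length $2^{-j}r$ containing $x$ has measure at most $4^{-j}\mu_{3K}$. Hence $\mu\{x\in K:\ell(x,r)\geq j\}\leq2^{-j}\mu_{3K}$. This proves the finiteness, and also that
\begin{equation}\label{eq:cube}
\sum_r\int_X\big(\ell(x,r)^2m(x,r)\big)^3d\mu(x)\lesssim\sum_{K\cap X\neq\emptyset}m_K^3\,\mu_{3K},\qquad m_K=|K|^{-s}\int_{Q_{3K}}|G|\,d\sigma.
\end{equation}

For $K$ meeting $X$ and $j\geq0$, the set $\{\zeta\in Q_{3K}:\dist(\zeta,X)<2^{2-j}|K|\}$ is covered by $O(2^j)$ discs of radius $2^{3-j}|K|$ with centres in $X$. By \eqref{eq:m}, its $|G|\sigma$-measure is $\lesssim2^{-j(s-1)}|K|^s$. In particular, the points at distance zero from $X$ are negligible. So $m_K=\sum_{j\geq0}m_{K,j}$, where $m_{K,j}$ is the contribution of
\[
A_{K,j}=\{\zeta\in Q_{3K}:2^{1-j}|K|\leq\dist(\zeta,X)<2^{2-j}|K|\}.
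\]
We have $m_{K,j}\lesssim2^{-j(s-1)}$, while $m_{K,j}^2\mu_{3K}\lesssim\int_{A_{K,j}}|G|^2d\sigma$ by \eqref{eq:A0}. For fixed $j$, a point lies in at most three sets $A_{K,j}$. Thus $\sum_Km_{K,j}^3\mu_{3K}\lesssim2^{-j(s-1)}\|G\|_\sigma^2$. By Minkowski's inequality, \eqref{eq:cube} is finite, and the proof is complete.
\end{proof}

\section{Characterization of the Bernstein measures}

We can now prove the main result.

\begin{Thm}\label{thm:main}
Let $b$ be in the unit ball of $H^\infty(\CC_+)$, let $\nu$ be given by \eqref{eq:nu}, let $n\geq1$, and let $\mu$ be a measure on $\CC_+\cup\RR$. The following are equivalent:
\begin{enumerate}
\item[$\mathrm{(i)}$] $\mu$ is a Bernstein measure of order $n$ for $\HH(b)$;
\item[$\mathrm{(ii)}$] $\Ca_\nu^{n+1}$ is bounded from $L^2(\nu)$ to $L^2(\mu)$;
\item[$\mathrm{(iii)}$] for some $M$, conditions \eqref{eq:A}, \eqref{eq:T1} and \eqref{eq:T2} hold for all intervals $I$.
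\end{enumerate}
The best constants in the three statements are comparable, with factors depending only on $n$.
\end{Thm}

By Lemma~\ref{lem:A2}(b), condition \eqref{eq:A} makes the inner integrals in \eqref{eq:T1} and \eqref{eq:T2} converge absolutely almost everywhere.

\begin{proof}
Since $\nu$ has no point masses, (ii) and (iii) are equivalent by Proposition~\ref{prop:tw}.

Assume that they hold. Then \eqref{eq:S} holds by Lemma~\ref{lem:S}. Represent $f\in\HH(b)$ as in Theorem~\ref{thm:rep}(a). By Proposition~\ref{prop:radial} and Lemma~\ref{lem:error}, both terms on the right of \eqref{eq:repn} have radial limits at $\mu$-almost every real point, and their norms in $L^2(\mu)$ are $\lesssim M\|f\|_b$. This is (i).

Now assume (i). Again \eqref{eq:S} holds by Lemma~\ref{lem:S}. Let $G\in L^2(\nu)$. By Theorem~\ref{thm:rep}(b) and Lemma~\ref{lem:error}, $\Ca^{n+1}_\nu G$ has radial limits at $\mu$-almost every real point, and the function extended by these limits has norm $\lesssim M\|G\|_\nu$ in $L^2(\mu)$. The radial limit equals the integral wherever the latter converges absolutely. So the hypothesis of Lemma~\ref{lem:A2}(a) is satisfied, and \eqref{eq:A} follows. By Lemma~\ref{lem:A2}(b), the integral converges absolutely $\mu$-almost everywhere when $G$ is bounded with compact support. This gives (ii).
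\end{proof}

For derivatives of odd order on the line, cancellation plays no role.

\begin{Cor}\label{cor:odd}
Let $n$ be odd and let $\mu$ be carried by $\RR$. Then Theorem~\ref{thm:main} remains true if the kernel $(z-\ov\zeta)^{-n-1}$ is replaced by $|z-\ov\zeta|^{-n-1}$ in $\mathrm{(ii)}$, \eqref{eq:T1} and \eqref{eq:T2}.
\end{Cor}

\begin{proof}
The modified (ii) implies (ii) and the modified (iii), which in turn implies (iii). It remains to deduce the modified (ii) from (i). Since $n+1$ is even, we have for real $x$
\[
\big||x-\ov\zeta|^{-n-1}-(x-\ov\zeta)^{-n-1}\big|\lesssim\im\zeta\,|x-\ov\zeta|^{-n-2}.
\]
So the two operators, applied to $G$, differ by at most $C\,\mathcal RG_1$, where $G_1=y|b'|^2G$. As $y|b'|\leq1$, we have $\|G_1\|_\lambda\leq\|G\|_\nu$. Now apply Lemmas~\ref{lem:S} and~\ref{lem:error}.
\end{proof}

Assume next that $b$ is not a unimodular constant, so that $\nu\neq0$. Let $\kappa_n(z)$ be the norm of the functional $f\mapsto f^{(n)}(z)$ on $\HH(b)$, that is, the norm of the kernel $k^b_{z,n}$ of \cite{FM2}. At real points where some $f^{(n)}$ has no finite radial limit, we put $\kappa_n=\infty$ and read the integrand below as $0$.

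\begin{Cor}\label{cor:end}
Let $n\geq1$, and let $\tau$ be a measure with $\tau(Q_I)\leq|I|$ for all $I$. Then
\[
\int|f^{(n)}|^2\,\kappa_n^{-4n/(2n+1)}\,d\tau\lesssim\|f\|_b^2,\qquad(f\in\HH(b)).
\]
\end{Cor}

\begin{proof}
Let $r=r(z)=\kappa_n(z)^{-2/(2n+1)}$. Theorem~\ref{thm:main} and Lemma~\ref{lem:S}, applied to the unit mass at $z$, give
\begin{equation}\label{eq:point}
\int\frac{d\nu(\zeta)}{|z-\ov\zeta|^{2n+2}}+\sup_{w\in\Omega}\frac{\im w}{|z-\ov w|^{2n+2}}\lesssim r^{-2n-1}.
\end{equation}
In particular $r$ is locally bounded. The measure $\mu=r^{2n}\tau$ satisfies \eqref{eq:S}, since for $w\in\Omega$ and $\delta=1/(2n+1)$,
\[
\im w\int\frac{r^{2n}\,d\tau}{|z-\ov w|^{2n+2}}\lesssim(\im w)^\delta\int\frac{d\tau}{|z-\ov w|^{1+\delta}}\lesssim1.
\]
So Lemma~\ref{lem:error} takes care of the last term of \eqref{eq:repn}.

For the other term, fix $q$ with $2<q<2+1/n$, let $p<2$ be the conjugate exponent, and put $\mathcal Mu(z)=\sup_{Q_I\ni z}|I|^{-1}\int_{Q_I}|u|\,d\nu$. Let $r(z)>0$. By \eqref{eq:point} and the bound $\nu_I\lesssim|I|$, the set $\{\zeta:|z-\ov\zeta|\leq2^jr\}$ has $\nu$-measure $\lesssim2^jr\min(1,2^{j(2n+1)})$. H\"older's inequality gives
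\[
r^n\int\frac{|G|\,d\nu}{|z-\ov\zeta|^{n+1}}\lesssim\big(\mathcal M|G|^p(z)\big)^{1/p}\sum_{j\in\mathbb Z}2^{-jn}\min\big(1,2^{j(2n+1)/q}\big),
\]
and the series converges. The operator $\mathcal M$ is bounded on $L^\infty$. By the Vitali covering lemma it is of weak type from $L^1(\nu)$ to $L^1(\tau)$. Hence it maps $L^{2/p}(\nu)$ boundedly into $L^{2/p}(\tau)$, which ends the proof.
\end{proof}

In \cite[Theorem 4.1]{BFM}, the operator $f\mapsto w_{p,n}f^{(n)}$, for certain weights $w_{p,n}$, is shown to be bounded from $\HH(b)$ to $L^2(\tau)$ when $1<p<2$, and of weak type when $p=2$. By \cite[Proposition 3.1]{BFM} and Cauchy--Schwarz, $w_{2,n}\lesssim\kappa_n^{-2n/(2n+1)}$. Corollary~\ref{cor:end} therefore shows that this operator is bounded for $p=2$ as well.

\begin{remark}
Condition \eqref{eq:A} alone does not control the constant in \eqref{eq:bern}. We use a Cantor set construction of the kind found in \cite{LSU}. Let $n$ be odd and $s=n+1$. Let $b$ be outer, with $\rho=1/2$ on the $N$-th stage of the middle thirds Cantor set and $\rho=0$ elsewhere. Then $\Omega$ is empty, and $\nu=\rho\,dt$ has total mass $c=\frac12(2/3)^N$. For each $k<N$, let $\mu$ have mass $c^{-1}2^k3^{-2sk}$ at the centre of each of the $2^k$ intervals of stage $k$. Such an interval has $\nu$-measure $c2^{-k}$ and $\mu$-measure comparable to $c^{-1}2^k3^{-2sk}$. Summing geometric series gives \eqref{eq:A} uniformly in $N$. But at a centre of stage $k$ we have $\Ca^s_\nu1\gtrsim c2^{-k}3^{sk}$. So for $I=[0,1)$ the left side of \eqref{eq:T1} is $\gtrsim N\nu(Q_I)$.
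\end{remark}

\begin{remark}
The level $1/2$ in the definition of $\Omega$ can be replaced by any $c\in(0,1)$; only the constants in Section 3 change. The measure $\nu$ of $b^2$ at level $1/4$ is at most four times that of $b$ at level $1/2$. Since $\HH(b)\subset\HH(b^2)$ contractively, these two spaces have the same Bernstein measures of every order $n\geq1$. Our arguments use the Hilbert space structure, and we do not treat here the corresponding problem for model subspaces of $H^p$ with $p\neq2$.
\end{remark}

\end{document}
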